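\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\DCoh}{DCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbf{A}}
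\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Sing}{T^{*-1}}
\newcommand{\pr}{\mathit{prop}}

\title{Affine character sheaves without descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ben-Zvi, Nadler and Preygel that describes the
center and trace of the affine Hecke category by coherent sheaves on the commuting stack,
and of the general theorems on convolution categories behind it. The main point is that
the trace of the category of coherent kernels is a full subcategory of the trace of the
category of quasicoherent kernels, because its morphisms are computed by a complex that
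is bounded below. The quasicoherent trace is given by Morita theory. No descent theorem
is needed, and singular support serves only to name the essential image.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of
characteristic zero. Following Kazhdan--Lusztig \cite{KL} and Bezrukavnikov \cite{B}, one
studies the affine Hecke category of the Langlands dual group through coherent sheaves on
the Steinberg stack of $G$. In \cite{BNP2}, Ben-Zvi, Nadler and Preygel determined the
center and the trace of this monoidal category. Both consist of coherent sheaves on the
stack of $G$-local systems on the two-torus. The trace, which is cut out by nilpotent
singular support, is their spectral model for affine character sheaves. They deduce these
results from two general theorems about convolution categories.

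This paper gives a short proof of those theorems, with the same hypotheses and
conclusions. We state them first, then describe the proof and its relation to earlier
work, and finally specialize to the affine Hecke category.

\subsection{Convolution categories}

Let $p\colon X\to Y$ be a proper surjective map of smooth stacks, and put
\[
Z=X\times_YX,\qquad \cH=\DCoh(Z).
\]
An object $K$ of $\cH$ is the kernel of a functor $\Phi_K(F)=p_{1*}(K\otimes p_2^*F)$, and
convolution of kernels makes $\cH$ a monoidal category.

\begin{prop}[\cite{BNP1,BNP2}]\label{intro:functors}
The assignment $K\mapsto\Phi_K$ is a monoidal equivalence
$\cH\simeq\Fun^{ex}_{\Perf Y}(\Perf X,\Perf X)$.
\end{prop}

For a monoidal category $\bA$, write $\bA^e=\bA\otimes\bA^{op}$, where $\bA^{op}$ has the
reversed product. The \emph{center} $\cZ(\bA)=\Fun_{\bA^e}(\bA,\bA)$ is $E_2$-monoidal, and
the \emph{trace} $\Tr(\bA)=\bA\otimes_{\bA^e}\bA$ carries an action of $S^1$. For $\cH$ we
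form both among small idempotent-complete stable categories. They are described in terms
of the loop space $LY=Y\times_{Y\times Y}Y$, its affine projection $e\colon LY\to Y$, and
the correspondence
\[
Z\xleftarrow{\ \delta\ }LY\times_YX\xrightarrow{\ \pi\ }LY .
\]
This is the base change of $X\times X\xleftarrow{\Delta}X\xrightarrow{p}Y$ along the
diagonal $Y\to Y\times Y$. In particular $\delta$ is affine and quasi-smooth, and $\pi$ is
proper.

\begin{defn}
(1) Let $\DCoh_{\pr/Y}(LY)$ be the category of coherent complexes $F$ on $LY$ for which
$e_*F$ is coherent. Equivalently, the support of $F$ is proper over $Y$.

(2) Let $\DCoh_{\Lambda_{X/Y}}(LY)$ be the category of coherent complexes with singular
support in $\Lambda_{X/Y}=\pi_*\delta^!\Sing_Z$. The notation is recalled in
\S\ref{pre:supp}.
\end{defn}

\begin{theorem}[\cite{BNP2}]\label{thm:center}
There is a canonical $E_2$-monoidal equivalence $\DCoh_{\pr/Y}(LY)\simeq\cZ(\cH)$, under
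which the universal central map is $\delta_*\pi^*$.
\end{theorem}

\begin{theorem}[\cite{BNP2}]\label{thm:trace}
There is a canonical $S^1$-equivariant equivalence
$\Tr(\cH)\simeq\DCoh_{\Lambda_{X/Y}}(LY)$, under which the universal trace map is
$\pi_*\delta^*$.
\end{theorem}

\subsection{Comparison with quasicoherent kernels}

The category $\QC(Z)$ of all quasicoherent kernels is Morita equivalent to $\QC(Y)$
\cite{BFN2}, so its center and its trace are both $\QC(LY)$. This Morita equivalence fails
for coherent kernels. We show that the center and trace of $\cH$ are nevertheless
\emph{full subcategories} of those of $\QC(Z)$. For the center, this is also the strategy
of \cite{BNP2}. For the trace, it is the new step. Since $\cH$ is rigid, morphisms in the
two traces are given by one formula,
\[
\Hom(\tr a,\tr b)\simeq\Hom(a,\kappa\cdot b),\qquad a,b\in\cH,
\]
where $\kappa$ is a certain ind-coherent complex on $Z\times Z$. The right side is
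evaluated in ind-coherent sheaves for one trace and in quasicoherent sheaves for the
other. The complex $\kappa\cdot b$ is bounded below, so the two evaluations agree. We never
compute $\kappa$.

The proof of Theorem~\ref{thm:trace} in \cite{BNP2} identifies each term of a relative bar
complex with a category of sheaves with prescribed singular support. It then develops
base change and descent for such categories, and checks a strictness condition for every
simplicial map. The proof of Theorem~\ref{thm:center} there relies on the companion paper
\cite{BNP1}. The descent method is extended to bimodules in \cite{BN2}, and further
variants appear in \cite{BCHN,CD,P}. Zhu \cite[\S8]{Z} works in an abstract sheaf theory and
compares the categorical trace with a geometric version of it. In the present proof there
is no simplicial diagram to analyze, and the $E_2$-structure and the circle action are
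inherited from $\QC(Z)$. Singular support enters only to recognize a subcategory whose
generators are already known. For this we use the same two results of Arinkin--Gaitsgory
\cite{AG} as \cite{BNP2} does.

The results we quote are listed in \S\ref{pre}. None of them is taken from \cite{BNP1} or
\cite{BNP2}. Several auxiliary statements that we prove are also known.
Lemma~\ref{lem:kernel} is a special case of \cite[Theorem 3.0.4]{BNP1}. The rigidity of
$\cH$ appears in \cite{BCHN} and, with formulas for the duals, in \cite[Theorem 4.2]{O}.
Proposition~\ref{prop:morita} is deduced from proper descent in \cite{BFN2}.
Lemma~\ref{lem:hom} belongs to the standard theory of rigid categories
\cite{BN1}, \cite[Ch.~1, \S9]{GR}. Passing between ind-coherent and quasicoherent sheaves by
means of boundedness is a familiar device, used for instance in \cite{BNP1}, but we have not
seen it applied to traces in this way.

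\subsection{Application to affine Hecke categories}

Let $B\subset G$ be a Borel subgroup, and let $p\colon B/B\to G/G$ be the
Grothendieck--Springer map of adjoint quotients. The affine Hecke category is
$\cH_G=\DCoh(B/B\times_{G/G}B/B)$. The loop space of $G/G=\Loc_G(S^1)$ is the derived stack
$\Loc_G(T)$ of local systems on the two-torus $T$. A point of $\Sing_{\Loc_G(T)}$ is a
commuting pair $\alpha,\beta\in G$ together with a covector $v\in\fg^*$ fixed by both. Let
$\cN$ be the locus where $v$ is nilpotent.

\begin{theorem}[\cite{BNP2}]\label{thm:hecke}
There are canonical equivalences
\begin{enumerate}
\item $\cH_G\simeq\Fun^{ex}_{\Perf(G/G)}(\Perf(B/B),\Perf(B/B))$ of monoidal categories;
\item $\cZ(\cH_G)\simeq\DCoh_{\pr/\Loc_G(S^1)}(\Loc_G(T))$ of $E_2$-monoidal categories;
\item $\Tr(\cH_G)\simeq\DCoh_{\cN}(\Loc_G(T))$ of categories with $S^1$-action.
\end{enumerate}
\end{theorem}

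The introduction of \cite{BNP2} also announces unipotent variants, for which $p$ is not
surjective. We do not discuss them.

\subsection{Standing assumptions}

Stacks are derived Artin stacks of finite presentation over $k$, quasi-compact and with
affine diagonal. Proper maps are representable. Categories are stable $k$-linear
$\infty$-categories, functors are derived, and gradings are cohomological. Boldface
letters denote presentable categories, and $\Fun$ between them means continuous
(colimit-preserving) functors. A subcategory is \emph{thick} if it is full, stable and
closed under retracts.

\section{Coherent and quasicoherent kernels}

\subsection{Preliminaries}\label{pre}

We use the following standard results.

\subsubsection{Coherent sheaves}\label{pre:coh}
For a stack $W$ we have $\QC^!(W)=\Ind\DCoh(W)$, and the exterior product is an equivalence
\begin{equation}\label{eq:kunneth}
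\DCoh(W)\otimes\DCoh(W')\simeq\DCoh(W\times W')
\end{equation}
\cite[Theorem 3.3.5, Corollary 4.2.3]{DG}. The standard $t$-structure extends to
$\QC^!(W)$, with $\QC^!(W)^{\geq n}=\Ind(\DCoh(W)^{\geq n})$ and likewise for $\leq n$.
Coherent complexes are almost perfect: if $a\in\DCoh(W)$, then $\Hom(a,-)$ commutes with
filtered colimits of objects of $\QC(W)^{\geq n}$, for each fixed $n$.

\subsubsection{Quasicoherent sheaves}\label{pre:qc}
If $W$ is smooth, then $\DCoh(W)=\Perf(W)$ and $W$ is perfect, that is,
$\QC(W)=\Ind\Perf(W)$. If $W'$ is affine over a perfect stack $W$, then $W'$ is perfect, and
$\Perf(W')$ is the thick subcategory generated by pullbacks from $\Perf(W)$. Thus all
stacks below are perfect. For maps of perfect stacks $W_1\to S\leftarrow W_2$, base change
and the projection formula hold, $\QC(W_i)$ is self-dual over $\QC(S)$, and
\[
\QC(W_1)\otimes_{\QC(S)}\QC(W_2)\simeq\QC(W_1\times_SW_2)\simeq
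\Fun_{\QC(S)}(\QC(W_2),\QC(W_1)),
\]
with convolution corresponding to composition \cite{BFN1}. In particular
\[
\cZ(\QC(Y))\simeq\QC(LY)\simeq\Tr(\QC(Y)).
\]
The first equivalence defines the $E_2$-structure on $\QC(LY)$. The second matches the
circle action with loop rotation, since the trace of a commutative algebra is its tensor
with $S^1$.

\subsubsection{Singular support}\label{pre:supp}
For a quasi-smooth stack $W$, let $\Sing_W$ be the classical stack over $W$ whose fiber at
$w$ is $H^{-1}(\LL_W|_w)$. A closed conic subset $\Lambda\subset\Sing_W$ determines full
subcategories $\QC^!_\Lambda(W)\subset\QC^!(W)$ and
$\DCoh_\Lambda(W)=\DCoh(W)\cap\QC^!_\Lambda(W)$. A map $f\colon W\to W'$ of quasi-smooth
stacks has a codifferential $df^*\colon\Sing_{W'}\times_{W'}W\to\Sing_W$. One writes
$f^!\Lambda'$ for $df^*(\Lambda'\times_{W'}W)$, and $f_*\Lambda$ for the image of
$(df^*)^{-1}(\Lambda)$ in $\Sing_{W'}$. By \cite[Propositions 8.4.14 and 8.4.19]{AG}:
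\begin{enumerate}
\item[(S1)] If $f$ is quasi-smooth, then $\QC^!_{f^!\Lambda'}(W)$ is generated under colimits
by the objects $P\otimes f^*F$, where $P\in\Perf(W)$ and $F\in\QC^!_{\Lambda'}(W')$.
\item[(S2)] If $f$ is schematic and proper, then $\QC^!_{f_*\Lambda}(W')$ is generated under
colimits by $f_*\QC^!_\Lambda(W)$.
\end{enumerate}

\subsubsection{Rigid categories}\label{pre:rigid}
A monoidal category $\bA$ is \emph{rigid} if it is the ind-completion of a small monoidal
category in which every object has a left and a right dual. Then $\bA^e$ is rigid too. Over
a rigid $\bA$, any continuous left or right adjoint of an $\bA$-linear functor is
$\bA$-linear \cite[Ch.~1, \S9.3]{GR}. Such an adjunction therefore remains an adjunction
after tensoring over $\bA$ with any module.

\subsubsection{Morita invariance}\label{pre:morita}
For an $\bA$-bimodule $\bN$, put $\Tr(\bA,\bN)=\bA\otimes_{\bA^e}\bN$. Let $\bM$ be an
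invertible $(\bA,\bB)$-bimodule with inverse $\bM^\vee$. Then
$\bN\mapsto\bM^\vee\otimes_\bA\bN\otimes_\bA\bM$ is an equivalence from $\bA$-bimodules to
$\bB$-bimodules. It takes $\bA$ to $\bB$ and identifies $\Tr(\bA,-)$ with $\Tr(\bB,-)$. The
resulting equivalences $\cZ(\bA)\simeq\cZ(\bB)$ and $\Tr(\bA)\simeq\Tr(\bB)$ are
$E_2$-monoidal and $S^1$-equivariant respectively. Indeed, the center is the endomorphism
algebra of the identity functor on modules, and the trace is the value on the circle of
the field theory attached to an object of the Morita category; see \cite[\S4.1]{L2} and
\cite[\S1.2]{BFN2}.

\subsection{Kernels and their duals}

From now on we write
\[
\bR=\QC(Y),\qquad \bM=\QC(X),\qquad \bQ=\QC(Z)=\Fun_\bR(\bM,\bM),\qquad \bH=\Ind\cH .
\]

\begin{lemma}\label{lem:kernel}
Let $X'$ be either $X$ or $Y$. A kernel $K\in\QC(X'\times_YX)$ is coherent if and only if
$\Phi_K\colon\QC(X)\to\QC(X')$ preserves perfect complexes.
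\end{lemma}

\begin{proof}
If $K$ is coherent, then $\Phi_K$ preserves perfect complexes because $p$ is proper and
$X'$ is smooth.

For the converse, choose a smooth surjection $V\to Y$ with $V$ affine. It is an affine
map, so pullbacks from $X$ generate $\Perf(X\times_YV)$, and the hypothesis survives base
change to $V$. We may therefore assume that $Y$ is affine. Now $X$ is a smooth separated
algebraic space, so $\Delta_*\cO_X$ is perfect on $X\times X$. Also
$i\colon X'\times_YX\to X'\times X$ is a closed immersion, and
$i_*K\simeq(\Phi_K\otimes\id)(\Delta_*\cO_X)$. The functor
$\Phi_K\otimes\id\colon\QC(X\times X)\to\QC(X'\times X)$ preserves compact objects because
$\Phi_K$ does. Hence $i_*K$ is perfect, and $K$ is coherent.
\end{proof}

Thus $\cH\subset\bQ$ is the full monoidal subcategory of functors that preserve $\Perf X$.
This proves Proposition~\ref{intro:functors}. We let $\Psi\colon\bH\to\bQ$ be the continuous
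monoidal functor that extends the inclusion.

\begin{lemma}\label{lem:rigid}
The monoidal category $\bH$ is rigid.
\end{lemma}

\begin{proof}
Let $F\in\cH$, viewed as an endofunctor of $\bM$. It preserves compact objects, so its right
adjoint $F^R$ is continuous. Since $\bR$ is rigid, $F^R$ is $\bR$-linear and is a dual of $F$
in $\bQ$. For $P,P'\in\Perf X$ we have
\[
p_*(P^\vee\otimes F^RP')\simeq p_*((FP)^\vee\otimes P'),
\]
since both sides represent the functor $E\mapsto\Hom(F(p^*E\otimes P),P')$ on $\bR$. The
right side is perfect. Lemma~\ref{lem:kernel} with $X'=Y$ shows that $F^RP'$ is coherent,
hence perfect. The same lemma with $X'=X$ then gives $F^R\in\cH$. Duals on the other side
exist because exchanging the two factors of $Z$ preserves $\cH$ and reverses convolution.
\end{proof}

The next lemma lets us regard the center and trace of $\bQ$ as invariants of $\bH$ with
coefficients in $\bQ$.

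\begin{lemma}\label{lem:epi}
Multiplication $\bQ\otimes_\bH\bQ\to\bQ$ is an equivalence. Consequently $\Psi$ induces
equivalences
\[
\Tr(\bH,\bQ)\xrightarrow{\ \sim\ }\Tr(\bQ),\qquad
\cZ(\bQ)\xrightarrow{\ \sim\ }\Fun_{\bH^e}(\bH,\bQ).
\]
\end{lemma}

\begin{proof}
Since $Z$ is quasi-smooth, $\Perf Z\subset\DCoh Z$. The ind-extension of this inclusion is a
fully faithful left adjoint of $\Psi$, and it is $\bH$-linear by rigidity. So
$\Psi\otimes\id\colon\bQ=\bH\otimes_\bH\bQ\to\bQ\otimes_\bH\bQ$ also has a fully faithful
left adjoint. It is conservative, because multiplication is left inverse to it. Hence it
is an equivalence, and so is multiplication. This says that extension of scalars along
$\bH^e\to\bQ^e$ takes the bimodule $\bH$ to the bimodule $\bQ$, which gives the other two
assertions.
\end{proof}

\subsection{Morita equivalence}

Put $A=p_*\cO_X\in\Perf Y$. The surjectivity of $p$ is used only through the following
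lemma.

\begin{lemma}\label{lem:generate}
The sheaf $\cO_Y$ lies in the thick subcategory generated by the objects $A\otimes P$ with
$P\in\Perf Y$.
\end{lemma}

\begin{proof}
The fiber of $A$ at a field-valued point $y$ is the ring $R\Gamma(X_y,\cO)$. It is nonzero,
because $X_y$ is nonempty. If $E\in\bR$ is right orthogonal to every $A\otimes P$, then
$A^\vee\otimes E=0$. So all fibers of $E$ vanish, and $E=0$ since $Y$ is noetherian
\cite[Lemma 2.12]{N}. Thus the compact objects $A\otimes P$ generate $\bR$, and the thick
subcategory they generate contains every compact object.
\end{proof}

\begin{prop}\label{prop:morita}
The $(\bQ,\bR)$-bimodule $\bM$ is invertible. Hence there are equivalences
\[
\cZ(\bQ)\simeq\QC(LY)\simeq\Tr(\bQ),
\]
the first $E_2$-monoidal and the second $S^1$-equivariant. Under them:
\begin{enumerate}
\item The trace map $\bQ\to\QC(LY)$ is $\pi_*\delta^*$.
\item The central map $\QC(LY)\to\bQ$ is $\delta_*\pi^*$, and the endofunctor of $\bM$ with
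kernel $\delta_*\pi^*F$ is tensor product with $p^*e_*F$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bM^\vee\simeq\QC(X)$ be the dual of $\bM$ over $\bR$, so that
$\bM\otimes_\bR\bM^\vee\simeq\bQ$. We must show that
$\ev\colon\bM^\vee\otimes_\bQ\bM\to\bR$ is an equivalence. The functor $\bM\otimes_\bR\ev$ is
the equivalence $\bQ\otimes_\bQ\bM\to\bM$. So it suffices to show that an $\bR$-linear
functor $f\colon\bC\to\bD$ is an equivalence whenever $\bM\otimes_\bR f$ is.

The adjunction $(p^*,p_*)$ induces an adjunction between $\bC$ and $\bM\otimes_\bR\bC$,
natural in $\bC$, whose monad is $A\otimes-$. Hence $f$ is an equivalence on
$\Hom(c,A\otimes c')$ for all $c,c'\in\bC$, and its essential image contains $A\otimes d$ for
all $d\in\bD$. By Lemma~\ref{lem:generate}, any object $x$ of an $\bR$-module lies in the
thick subcategory generated by the objects $A\otimes P\otimes x$. It follows first that $f$
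is fully faithful, so that its image is thick, and then that $f$ is essentially
surjective. The displayed equivalences now come from \S\ref{pre:qc} and
\S\ref{pre:morita}.

(1) The trace map is $\Tr(\bQ,-)$ applied to the multiplication $\bQ\otimes\bQ\to\bQ$. The
corresponding map of $\bR$-bimodules is the pairing $\bM^\vee\otimes\bM\to\bR$, which is
$p_*\Delta^*\colon\QC(X\times X)\to\QC(Y)$. The functor $\Tr(\bR,-)$ is base change along
$Y\to Y\times Y$, and this turns $p_*\Delta^*$ into $\pi_*\delta^*$.

(2) A complex $F\in\QC(LY)$ is the kernel of a bimodule endofunctor $z$ of $\bR$ with
$z(\cO_Y)=e_*F$. Its image under the central map is the endofunctor $\bM\otimes_\bR z$ of
$\bM$. This is the base change of $z$ along $X\times Y\to Y\times Y$, so it has kernel
$\pi^*F$ on $X\times_{X\times Y}X=LY\times_YX$. Retaining only its $\bR$-linearity pushes the
kernel forward along $\delta$. Finally, as a map of left $\bR$-modules $z$ is tensor product
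with $e_*F$, so $\bM\otimes_\bR z$ is tensor product with $p^*e_*F$.
\end{proof}

\section{Centers and traces of convolution categories}

\subsection{Traces of convolution categories}

Let $\mu\colon\bH^e\to\bH$ be the map of right $\bH^e$-modules that takes the unit to the
unit. Explicitly, $\mu(c\boxtimes c')=c'*c$. Let $\mu^R$ be its right adjoint, and set
\[
\kappa=\mu^R(1)\in\bH^e .
\]
For an $\bH$-bimodule $\bN$, the trace map is
$\tr=\mu\otimes\id\colon\bN=\bH^e\otimes_{\bH^e}\bN\to\Tr(\bH,\bN)$.

\begin{lemma}\label{lem:hom}
For $m,n\in\bN$ there is an equivalence $\Hom(\tr m,\tr n)\simeq\Hom_\bN(m,\kappa\cdot n)$,
natural with respect to maps of bimodules $\bN\to\bN'$.
\end{lemma}

\begin{proof}
The functor $\mu$ preserves compact objects, so $\mu^R$ is continuous. By rigidity,
$(\mu,\mu^R)$ is an adjunction of right $\bH^e$-modules. Tensoring with $\bN$ gives an
adjunction $(\tr,\mu^R\otimes\id)$, natural in $\bN$. The $\bH^e$-linear endofunctor
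$\mu^R\mu$ of $\bH^e$ is left multiplication by $\kappa$. So the monad of the tensored
adjunction is $n\mapsto\kappa\cdot n$.
\end{proof}

\begin{lemma}\label{lem:bounded}
For $b\in\cH$, the object $\kappa\cdot b\in\bH$ is a filtered colimit of coherent complexes
that are uniformly bounded below.
\end{lemma}

\begin{proof}
The $n$-fold convolution $\QC(Z^n)\to\QC(Z)$ is pullback to
$X\times_Y\cdots\times_YX$ followed by a proper pushforward. The pullback is along a base
change of a product of diagonals of $X$, and this has finite Tor-dimension because $X$ is
smooth. So $n$-fold convolution has finite cohomological amplitude.

By \eqref{eq:kunneth}, the compact objects of $\bH^e$ form the category
$\DCoh(Z\times Z)$. Up to permuting factors, the functors $c\mapsto\mu(c)$ and
$c\mapsto c\cdot b$ on this category are the twofold convolution of $c$ and the threefold
convolution of $c\boxtimes b$. Hence there is an integer $d$ such that both have amplitude
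in $[-d,d]$.

The unit of $\cH$ is the pushforward of $\cO_X$ along the closed immersion $X\to Z$, so it
lies in degree $0$. For $c\in\DCoh(Z\times Z)^{<-d}$ we therefore have
\[
H^0\Hom(c,\kappa)=H^0\Hom(\mu(c),1)=0 .
\]
Thus $\kappa$ is a filtered colimit of objects $c_i\in\DCoh(Z\times Z)^{\geq-d}$. Then
$\kappa\cdot b$ is the colimit of the objects $c_i\cdot b\in\cH^{\geq-2d}$.
\end{proof}

Ind-completion preserves tensor products and colimits. So $\Tr(\cH)$, with its circle
action, is the category of compact objects of $\Tr(\bH)$, and it is the thick subcategory
generated by $\tr(\cH)$.

\begin{prop}\label{prop:ff}
The restriction of $\Tr(\Psi)\colon\Tr(\bH)\to\Tr(\bQ)$ to $\Tr(\cH)$ is fully faithful.
\end{prop}

\begin{proof}
It suffices to consider morphisms from $\tr a$ to $\tr b$ with $a,b\in\cH$. By
Lemma~\ref{lem:epi}, we may replace $\Tr(\Psi)$ by the functor
$\Tr(\bH,\bH)\to\Tr(\bH,\bQ)$ induced by the bimodule map $\Psi$. By Lemma~\ref{lem:hom}, the
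map on morphisms is then
\[
\Psi\colon\Hom_\bH(a,\kappa\cdot b)\longrightarrow\Hom_\bQ(a,\Psi(\kappa\cdot b)).
\]
Write $\kappa\cdot b=\colim b_i$ as in Lemma~\ref{lem:bounded}. The map becomes
\[
\colim_i\Hom_{\QC(Z)}(a,b_i)\longrightarrow\Hom_{\QC(Z)}(a,\colim_ib_i).
\]
This is an equivalence, because $a$ is almost perfect and the $b_i$ are uniformly bounded
below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
The functor $\Tr(\Psi)$ is $S^1$-equivariant, since it is induced by a map of algebras.
Propositions~\ref{prop:morita} and~\ref{prop:ff} therefore give an $S^1$-equivariant fully
faithful functor $\Tr(\cH)\to\QC(LY)$ whose composition with $\tr$ is $\pi_*\delta^*$. Its
essential image is the thick subcategory $\cC$ generated by $\pi_*\delta^*\cH$. This lies in
$\DCoh(LY)$, because $\delta$ is quasi-smooth and $\pi$ is proper.

It remains to identify $\cC$. Put $\Lambda_0=\delta^!\Sing_Z$. By (S1), the category
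$\QC^!_{\Lambda_0}(LY\times_YX)$ is generated by the objects $P\otimes\delta^*K$ with $P$
perfect and $K\in\cH$. As $\delta$ is affine, we may take $P$ to be pulled back from $Z$. So
this category is generated by $\delta^*\cH$. By (S2), the category
$\QC^!_{\Lambda_{X/Y}}(LY)$ is generated by $\cC$. In other words it is the subcategory
$\Ind\cC$ of $\Ind\DCoh(LY)$, and the coherent complexes in it are exactly the objects of
$\cC$.
\end{proof}

\begin{remark}
Statement (S2) is formulated for schematic maps. If $p$ is only representable by algebraic
spaces, we recover it for $\pi$ as follows. It asserts that $\pi_*$ carries
$\QC^!_{\Lambda_0}$ into $\QC^!_{\pi_*\Lambda_0}$ with a conservative right adjoint. This can
be checked after base change to a smooth affine chart $V$ of $Y$. Chow's lemma and
resolution of singularities provide a proper surjection from a smooth scheme onto
$X\times_YV$. Let $g$ be its base change along $LY\to Y$. Then $g$ is surjective and
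quasi-smooth, so $g_*g^!\Lambda_0=\Lambda_0$. Both $g$ and $\pi g$ are schematic and proper.
Applying (S2) to each, with the support condition $g^!\Lambda_0$, gives the claim.
\end{remark}

\subsection{Centers of convolution categories}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
Lemma~\ref{lem:epi} and the universal property of ind-completion show that restriction to
$\cH$ gives equivalences
\[
\cZ(\bQ)\simeq\Fun_{\bH^e}(\bH,\bQ)\simeq\Fun^{ex}_{\cH^e}(\cH,\bQ).
\]
The center $\cZ(\cH)$ is the full subcategory of the right side consisting of functors with
values in $\cH$. A bimodule functor satisfies $z(a)\simeq a*z(1)$. So restriction is an
equivalence
\[
\cZ':=\{z\in\cZ(\bQ): z(1)\in\cH\}\xrightarrow{\ \sim\ }\cZ(\cH),
\]
compatible with the central maps $z\mapsto z(1)$. Since the central map is monoidal, $\cZ'$
is a full $E_2$-subalgebra of $\cZ(\bQ)$. The action of $\cZ(\bQ)$ on the algebra $\bQ$
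restricts to an action of $\cZ'$ on the algebra $\cH$. By the universal property of the
center \cite[\S5.3.1]{L1}, this action makes the above equivalence $E_2$-monoidal.

It remains to identify $\cZ'$ inside $\cZ(\bQ)\simeq\QC(LY)$. By
Proposition~\ref{prop:morita}(2) and Lemma~\ref{lem:kernel}, a complex $F$ lies in $\cZ'$ if
and only if $p^*e_*F$ is perfect. This holds if $e_*F$ is perfect. Conversely, if $p^*e_*F$
is perfect, then so is $p_*p^*e_*F=A\otimes e_*F$, and Lemma~\ref{lem:generate} shows that
$e_*F$ is perfect. Finally, $e$ is affine, so $F$ is coherent whenever $e_*F$ is. Hence
$\cZ'=\DCoh_{\pr/Y}(LY)$.
\end{proof}

\section{Application: affine Hecke category}

\subsection{The support condition}

We first make $\Lambda_{X/Y}$ explicit for any $p$. A $k$-point of $LY$ is a point $y$ of $Y$
with an automorphism $\ell$. Write $T^*_yY=H^0(\LL_Y|_y)$.

\begin{lemma}\label{lem:lambda}
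The fiber of $\Sing_{LY}$ at $(y,\ell)$ is $\{v\in T^*_yY:\ell^*v=v\}$. Such a $v$ lies in
$\Lambda_{X/Y}$ if and only if $dp_x^*v=0$ for some point $x$ of $X$ over $y$.
\end{lemma}

\begin{proof}
Let $W\to S\leftarrow W'$ be maps of smooth stacks. The cotangent complex of
$W\times_SW'$ is the cone of $\LL_S\to\LL_W\oplus\LL_{W'}$, and the fibers of these three
complexes have no cohomology in degree $-1$. So a fiber of $\Sing_{W\times_SW'}$ is the
space of covectors on $S$ whose pullbacks to $W$ and to $W'$ both vanish.

Take $S=Y\times Y$ and $W'=Y$, and let $W$ run through $X\times X\leftarrow X\to Y$. The
fiber products are $Z\leftarrow LY\times_YX\to LY$, and the codifferentials of $\delta$ and
$\pi$ are inclusions between subspaces of $T^*_yY\oplus T^*_yY$. The covectors that vanish on
$W=Y$ are those of the form $(v,-v)$. Such a covector vanishes on $W'$ exactly when
$\ell^*v=v$. It vanishes on $X\times X$ at $(x,x)$ exactly when $dp_x^*v=0$.
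\end{proof}

\subsection{Center and trace of the affine Hecke category}

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
The stacks $X=B/B$ and $Y=G/G$ are smooth. The fiber of $p$ over $\alpha\in G$ is, up to
nilpotents, the variety $\mathcal{B}_\alpha$ of Borel subgroups containing $\alpha$, and $p$
is projective and surjective. Parts (1) and (2) are thus cases of
Proposition~\ref{intro:functors} and Theorem~\ref{thm:center}. Part (3) follows from
Theorem~\ref{thm:trace} once we know that $\Lambda_{X/Y}=\cN$. For this we repeat the fixed
point argument of \cite{BNP2}.

Identify $\fg^*$ with $\fg$ by a nondegenerate invariant form. Then $T^*_\alpha Y=\fg^\alpha$.
At $B'\in\mathcal{B}_\alpha$, the map $dp^*$ is restriction of covectors to
$\operatorname{Lie}B'$, so its kernel consists of the elements of $\fg^\alpha$ in the
nilradical of $\operatorname{Lie}B'$. By Lemma~\ref{lem:lambda}, a point $(\alpha,\beta,v)$
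lies in $\Lambda_{X/Y}$ if and only if $v$ is in the nilradical of $\operatorname{Lie}B'$ for
some $B'\in\mathcal{B}_\alpha$. In that case $v$ is nilpotent.

Conversely, let $v$ be nilpotent and fixed by $\alpha$. The group $\{\exp(tv)\}$ commutes
with $\alpha$, so it acts on the nonempty projective variety $\mathcal{B}_\alpha$. By Borel's
theorem it fixes some $B'$. Then $v$ is a nilpotent element of $\operatorname{Lie}B'$, and so
it lies in the nilradical.
\end{proof}

\end{document}
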